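\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calX}{\mathcal X}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Numerical Schubert Calculus in Polynomial Time]
{Numerical Schubert Calculus in Polynomial Time on Grassmannians of Fixed Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed $k$, we solve every Schubert problem on $\Gr(k,n)$ in randomized polynomial time per solution, although the number of solutions may be exponential in $n$.
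The flags are arbitrary, and the output is an exact solution for flags that agree with the given ones to any requested number of bits.
When all but two of the conditions have codimension one, the time is polynomial in $k$ as well.
The main geometric step bounds the degree of a homotopy by a polynomial multiple of the number of solutions, using the invariant theory of matrices.
\end{abstract}

\maketitle

A Schubert problem asks for the $k$-planes in $\C^n$ that meet several given flags in prescribed dimensions.
The Littlewood-Richardson rule gives the number $d$ of these planes, and numerical Schubert calculus aims to find them.
The Pieri homotopy of Huber, Sottile, and Sturmfels~\cite{HSS} does so for special Schubert conditions.
The Littlewood-Richardson homotopy of Leykin, Mart\'in del Campo, Sottile, Vakil, and Verschelde~\cite{LMSVV}, built on Vakil's degenerations~\cite{Va}, does so for all conditions.
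These algorithms follow no superfluous paths, but that says nothing about the cost of a path.
Since $d$ can be exponential in $n$ already for $k=2$, the basic question is whether a solution can be found in time that does not grow with $d$.

For dense polynomial systems this is Smale's 17th problem~\cite{Sm}, settled in work of Beltr\'an and Pardo, B\"urgisser and Cucker, and Lairez~\cite{BP,BC,La}.
Those results average over all systems of given degrees, among which the equations of Schubert problems have measure zero.
Bounds for structured systems involve further geometric invariants, such as the mixed area in Malajovich's work on sparse systems~\cite{Ma}.
Hodges and Yin~\cite{HY} recently used degenerate flags to place the \emph{counting} problem of Schubert calculus in $\#\mathrm P$.
We know of no earlier polynomial bound for \emph{finding} a solution to every Schubert problem on $\Gr(k,n)$, even for $k=2$.

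We give such a bound for every fixed $k$.
Our algorithm finds a solution with $n^{O(k^2)}$ bit operations, times a polynomial in the precision and the input length.
This holds for arbitrary flags in the sense of backward error.
For randomly perturbed flags the algorithm samples a solution almost uniformly, or finds all solutions in time linear in $d$.
The exponent does not depend on $k$ when all but two conditions have codimension one, a class that includes the Schubert problems of static pole placement~\cite{By}.
We do not obtain polynomial time for all Schubert problems when $k$ grows.

The proof attaches to a Schubert problem a second number $d^+$, which bounds the degree of the curve swept out by the solutions when a flag moves.
We show that all the paths of a homotopy together need only $d^+$ steps, up to a polynomial factor.
We then show that $d^+\le (s+1)^{k^2}d$ for a problem with $s$ conditions and $d\ge1$.

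Section~\ref{S:problems} states the results and bounds the precision that Schubert problems require.
Section~\ref{S:degree} proves the bound on $d^+$.
Section~\ref{S:homotopy} constructs the homotopy and counts its steps.
Section~\ref{S:limits} explains what prevents the method from being polynomial in $k$.

\section{Schubert Problems and Their Equations}\label{S:problems}

We fix notation, state our results, and study a square system of equations for a Schubert problem.
Throughout, $1\le k<n$, and $\poly(\cdot)$ denotes a quantity bounded by a polynomial whose degree and coefficients are absolute constants.
Vectors and tuples of matrices carry the Euclidean norm, and linear maps carry the operator norm.

\subsection{Schubert problems}
All partitions fit in the $k\times(n{-}k)$ rectangle, and $\lambda^\vee$ is the complement of $\lambda$ in it.
The \emph{pivots} of $\lambda$ are the numbers $\alpha_q=n-k+q-\lambda_q$ for $1\le q\le k$.
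Let $E_a$ be the span of the first $a$ standard basis vectors.
The Schubert variety
\[
 X_\lambda\ =\ \{H\in\Gr(k,n)\mid \dim H\cap E_{\alpha_q}\ge q\ \text{ for } q=1,\dotsc,k\}
\]
has codimension $|\lambda|$ and class $\sigma_\lambda$.
An invertible matrix $M$ determines the flag $M^{-1}E_\bullet$ and the Schubert variety $X_\lambda(M)=M^{-1}X_\lambda$.
Thus the rows of $M$ are equations for the flag.

Let $\calU_\lambda$ be the affine space of $n\times k$ matrices whose rows $\alpha_1,\dotsc,\alpha_k$ form the identity.
It is the chart of $\Gr(k,n)$ where the Pl\"ucker coordinate $p_\lambda$ given by these rows is nonzero.
Let $\calX_\lambda\subset\calU_\lambda$ be defined by the vanishing of the entries $(p,q)$ with $p>\alpha_q$, and $\calX^\lambda\subset\calU_\lambda$ by the vanishing of those with $p<\alpha_q$.
Then $\calX_\lambda$ is the open cell $\{p_\lambda\ne0\}$ of $X_\lambda$.
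Likewise $\calX^\lambda$ is the open cell of $X^\lambda=X_{\lambda^\vee}(w_0)$, where $w_0$ is the antidiagonal permutation matrix.

A \emph{Schubert problem} is a list $(\lambda^1,\dotsc,\lambda^s)$ with $\sum|\lambda^i|=k(n{-}k)$.
Empty partitions can be dropped, so we assume that the input has $s\le k(n{-}k)$.
The \emph{solutions} of an \emph{instance} $M=(M_1,\dotsc,M_s)$ are the points of
\[
 X_{\lambda^1}(M_1)\cap\dotsb\cap X_{\lambda^s}(M_s).
\]
For general $M$ this intersection is transverse~\cite{Kl} and has $d=\int\sigma_{\lambda^1}\dotsb\sigma_{\lambda^s}$ points.

\subsection{The results}
The input to our algorithms is a Schubert problem with $d\ge1$, matrices $M_1,\dotsc,M_s$ with Gaussian rational entries of modulus at most $1$, and an integer $b\ge1$.
Its length is $L$.
Time is measured in bit operations.

\begin{theorem}\label{T:main}
There is a randomized algorithm which, for every input, returns invertible Gaussian rational matrices $\widetilde M_1,\dotsc,\widetilde M_s$ whose entries are within $2^{-b}$ of those of $M_1,\dotsc,M_s$, and a Gaussian rational basis of an exact solution to the instance $\widetilde M$.
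Its expected time is $\poly(n^{k^2},b,L)$.
\end{theorem}

For an integer $a$ with $0\le a\le b$, let $M^*$ be the random instance obtained by adding independent uniform elements of $[-2^{-a},2^{-a}]$ to the real and imaginary parts of all entries of $M$.
An algorithm reads only finitely many bits of $M^*$.
Taking $M=0$ and $a=0$ in the next theorem gives an average-case statement, as in Smale's problem.

\begin{theorem}\label{T:sample}
Let $0<\delta<1$.
Each of the following can be done with probability of success at least $1-\delta$.
\begin{enumerate}
\item In time $\poly(n^{k^2},b,L,1/\delta)$, compute a plane within $2^{-b}$ of a random solution $H^*$ of $M^*$ which, given $M^*$, is uniformly distributed on the $d$ solutions.
\item In time $d\cdot\poly(n^{k^2},b,L,\log(1/\delta))$, compute all solutions of $M^*$ to within $2^{-b}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:simple}
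If all but at most two of the partitions $\lambda^i$ are a single box, then Theorems~\ref{T:main} and~\ref{T:sample} hold with $n$ in place of $n^{k^2}$.
\end{theorem}

These theorems are proved together with the correctness of Algorithm~\ref{A:main}.

\subsection{A square system and its condition}
Let $\calZ$ be one of $\calU_\kappa$, $\calX_\kappa$, or $\calX^\kappa$, and let $\overline{\calZ}$ be its closure in $\Gr(k,n)$.
Suppose that $|\mu^1|+\dotsb+|\mu^r|=\dim\calZ$, where $r\le n^2$.
Given $n\times n$ matrices $N=(N_1,\dotsc,N_r)$, consider the equations
\begin{equation}\label{E:static}
 N_iZ-Y_iA_i\ =\ 0\qquad(i=1,\dotsc,r)
\end{equation}
in the unknowns $Z\in\calZ$, $Y_i\in\calX_{\mu^i}$, and $A_i\in\C^{k\times k}$.
These are $rnk$ quadratic equations in $rnk$ unknowns.
Square formulations with auxiliary variables were introduced in~\cite{HaHS,HS}.
When the $N_i$ are invertible, the zeros of~\eqref{E:static} correspond to those points of
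\begin{equation}\label{E:meet}
 \overline{\calZ}\cap X_{\mu^1}(N_1)\cap\dotsb\cap X_{\mu^r}(N_r)
\end{equation}
that lie in $\calZ$ and in all the open cells.

Write $x$ for the vector of unknowns and $J$ for the Jacobian with respect to $x$.
A zero is \emph{$B$-regular} if $\|x\|\le2^B$ and $\|J^{-1}\|\le2^B$.
The quadratic part of the equations has norm at most $\|e\|^2$ at a vector $e$.
Hence, if $x$ is $B$-regular and the equations have a residual of norm at most $\varepsilon$ at $x+e$, then
\begin{equation}\label{E:residual}
 \|e\|\ \le\ 2^B(\varepsilon+\|e\|^2).
\end{equation}
In particular every other zero is at distance at least $2^{-B}$ from $x$.
Also, Newton's method converges quadratically to $x$ from any point within $2^{-B-3}$ of it.

\begin{lemma}\label{L:condition}
There is a hypersurface $\Sigma\subset(\C^{n\times n})^r$ of degree $2^{\poly(n)}$ with the following property.
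Suppose that $\|N\|\le R$ and $\dist(N,\Sigma)\ge\eta$, where $0<\eta\le1\le R$.
Then every point of~\eqref{E:meet} comes from a zero of~\eqref{E:static}, the number of zeros is the intersection number, and all zeros are $B$-regular with $B=\poly(n,\log(R/\eta))$.
Moreover, the zeros are holomorphic functions of the matrices, bounded by $2^B$, on the ball of radius $\eta/2$ about $N$.
\end{lemma}

\begin{proof}
Call $N$ \emph{bad} in each of the following cases:
some $N_i$ is singular;
two of the flags given by $w_0,N_1,\dotsc,N_r$ are not in general position;
a point of~\eqref{E:meet} lies outside $\calZ$ or outside one of the open cells;
or $\det J$ vanishes at a zero.
A general $N$ is not bad.
For the third case this is Kleiman's theorem~\cite{Kl}.
For the fourth it is generic smoothness, because the derivative $(\dot N_i)\mapsto(\dot N_iZ)$ of~\eqref{E:static} with respect to $N$ is surjective.

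Cover $\Gr(k,n)$ by its $\binom nk$ charts.
The bad set is then a union of $2^{\poly(n)}$ linear projections of varieties, each defined by equations of degree $\poly(n)$ in $\poly(n)$ variables.
By the B\'ezout inequality~\cite{He}, it lies in a hypersurface $\Sigma$ of degree $2^{\poly(n)}$.

To bound the zeros we use the following observation.
Let $X$ be $\Gr(k,n)$, $X_\lambda$, or $X^\lambda$, and let $H\in X$ have an orthonormal frame $h$ with $|p_\lambda(h)|\le\theta^k$, where $\theta<1$.
Then there is a matrix $\gamma$ with $\|\gamma-I\|\le\theta$ such that $\gamma H\in X$ and $p_\lambda(\gamma H)=0$.
Indeed, if $X=\Gr(k,n)$, the pivot rows of $h$ have a singular value at most $\theta$, which we change to zero.
If $X=X_\lambda$, choose $h$ with its $q$th column in $E_{\alpha_q}$.
The pivot rows are then triangular, and we change their smallest diagonal entry to zero.
The case $X^\lambda$ is symmetric.
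If $\tilde h$ is the changed frame, take $\gamma=I+(\tilde h-h)h^*$.

Now let $N'$ be within $\eta/2$ of $N$, let $H$ be a point of its intersection~\eqref{E:meet}, and put $\theta=\eta/(16R)$.
If $|p_\kappa|\le\theta^k$ on an orthonormal frame of $H$, then $(N'_1\gamma^{-1},\dotsc,N'_r\gamma^{-1})$ is bad.
If $|p_{\mu^i}|\le\theta^k$ on an orthonormal frame of $N'_iH$, then replacing $N'_i$ by $\gamma N'_i$ gives a bad tuple.
Either tuple is within $\eta/4$ of $N'$, which is impossible.
The entries of $Z$ and $Y_i$ are, up to sign, ratios of Pl\"ucker coordinates with these denominators, so they have modulus at most $\theta^{-k}$.
This also bounds $A_i$, which is a submatrix of $N'_iZ$.

The zeros are thus nondegenerate and locally bounded off $\Sigma$, so they form a covering of its connected complement.
This gives their number, and shows that they are holomorphic on the ball.
Cauchy's estimate bounds $\partial x/\partial N$.
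Since $Z$ contains an identity block, the map $(\dot N_i)\mapsto(\dot N_iZ)$ has a right inverse $P$ of norm at most $1$.
Differentiating~\eqref{E:static} gives $J^{-1}=-(\partial x/\partial N)P$, which completes the proof.
\end{proof}

As in Demmel's work~\cite{De}, we combine this with a bound on the volume of a tube.

\begin{lemma}\label{L:tube}
Let $\Sigma\subset\C^m$ be a hypersurface of degree $D$, and let $0<\eta\le1\le R$.
The set of $z$ with $\|z\|\le R$ and $\dist(z,\Sigma)\le\eta$ has volume at most $6D(9R)^{2m}\eta^2$.
\end{lemma}

\begin{proof}
Let $\omega$ be the volume of the unit ball in $\C^{m-1}$.
The part of $\Sigma$ in a ball of radius $\rho$ has volume at most $D\omega\rho^{2m-2}$, and by Lelong's inequality it has volume at least $\omega\rho^{2m-2}$ if the center lies on $\Sigma$; see~\cite{Ch}.
So a maximal $2\eta$-separated subset of $\{z\in\Sigma\mid\|z\|\le2R\}$ has at most $D(3R/\eta)^{2m-2}$ points.
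The balls of radius $3\eta$ about them cover the set in question, and each has volume at most $6(3\eta)^{2m}$.
\end{proof}

\section{The Degree of a Homotopy}\label{S:degree}

When the flags move, the solutions sweep out a curve in the Grassmannian.
We bound its degree by a tensor product multiplicity, and we bound that multiplicity in terms of the number of solutions.

\subsection{The number $d^+$}
Let $G=GL_k(\C)$ and $V=\C^k$, and let $V_\lambda$ be the irreducible representation of highest weight $\lambda$.
For a Schubert problem $(\mu^1,\dotsc,\mu^r)$, put
\[
 W\ =\ V_{\mu^1}\otimes\dotsb\otimes V_{\mu^r}\otimes{\det}^{k-n}.
\]
Schubert classes multiply as Schur polynomials do~\cite[\S9.4]{FuY}, so the number of solutions is $d=\dim W^G$.
Define
\[
 d^+\ =\ \dim\,(W\otimes\End V)^G\ \ge\ d.
\]

We use the following theorem of Procesi~\cite{Pr} and Razmyslov~\cite{Ra}; see also~\cite{Fo}.
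\emph{The $G$-equivariant polynomial maps $(\End V)^r\to\End V$ are generated, as a module over the invariant polynomials, by the products $\xi_{i_1}\dotsb\xi_{i_m}$ of the $r$ matrix arguments with $0\le m\le k^2$.}

\begin{theorem}\label{T:ratio}
If $d\ge1$, then $d^+\le(r+1)^{k^2}d$.
\end{theorem}

\begin{proof}
Let $U=U(\mathfrak{gl}_k)^{\otimes r}$, with the diagonal adjoint action of $G$, and consider the algebra $\mathcal A=(U\otimes\End V)^G$.
It contains $U^G$ and the elements
\[
 \Omega_i\ =\ \sum_{p,q}e_{pq}^{(i)}\otimes e_{qp}\qquad(i=1,\dotsc,r),
\]
where $e_{pq}^{(i)}$ is a matrix unit in the $i$th factor of $U$.

Give $U$ its Poincar\'e-Birkhoff-Witt filtration, and identify $\mathfrak{gl}_k$ with its dual by the trace form.
As $G$ is reductive, taking invariants commutes with taking the associated graded algebra.
Thus $\operatorname{gr}\mathcal A$ is the algebra of equivariant polynomial maps $(\End V)^r\to\End V$, its subalgebra $\operatorname{gr}U^G$ consists of the invariant polynomials, and the symbol of $\Omega_i$ is $\xi_i$.
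The theorem of Procesi and Razmyslov and induction on the filtration degree give
\begin{equation}\label{E:generate}
 \mathcal A\ =\ \sum_{m=0}^{k^2}\ \sum_{i_1,\dotsc,i_m}\Omega_{i_1}\dotsb\Omega_{i_m}\,U^G.
\end{equation}

Choose a nonzero $w\in W^G$.
Since $W$ is an irreducible $U$-module, the map
\[
 U\otimes\End V\longrightarrow W\otimes\End V,\qquad u\otimes A\longmapsto uw\otimes A,
\]
is surjective.
It is $G$-equivariant because $w$ is invariant, so it is surjective on invariants.
That is, $(W\otimes\End V)^G=\mathcal A\cdot(w\otimes I)$.
Since $U^Gw\subset W^G$, equation~\eqref{E:generate} shows that this space is the sum of the subspaces $\Omega_{i_1}\dotsb\Omega_{i_m}(W^G\otimes I)$ with $m\le k^2$.
Each has dimension at most $d$, and there are at most $(r+1)^{k^2}$ of them.
\end{proof}

\begin{lemma}\label{L:simple}
For a problem consisting of $\mu$, $\lambda$, and $m$ single boxes, with $d\ge1$, we have $d^+\le k(m+1)d$.
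\end{lemma}

\begin{proof}
By Pieri's rule, $d$ is the number $f^{\lambda^\vee/\mu}$ of standard skew tableaux.
Similarly $d^+=\sum f^{\lambda^\vee/\mu^-}$, summed over the at most $k$ highest weights $\mu^-$ of $V_\mu\otimes V^*$.
Each shape $\lambda^\vee/\mu^-$ is $\lambda^\vee/\mu$ with one more box.
Deleting that box from a tableau and renumbering is a map that is at most $(m{+}1)$-to-one.
\end{proof}

\subsection{Curves of solutions}
Suppose that for $i=1,\dotsc,r$ we are given a family of flags $F^i(t)$ over $\PP^1$, and that every subbundle $F^i_a$ has degree between $-D$ and $0$.
Let $\mathfrak X_i\subset\Gr(k,n)\times\PP^1$ be the corresponding family of Schubert varieties of type $\mu^i$.

\begin{lemma}\label{L:degree}
If $C$ is a union of one-dimensional irreducible components of $\mathfrak X_1\cap\dotsb\cap\mathfrak X_r$, then $\sigma_1\cdot[C]\le Dr\,d^+$.
\end{lemma}

\begin{proof}
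Let $\tau$ be the class of a point of $\PP^1$ and $Q$ the universal quotient bundle.
For a partition $\mu$ with pivots $\alpha$ and a family of flags $F$, the Kempf-Laksov formula~\cite[Theorem~14.3]{FuI} gives the class of the family of Schubert varieties as $\det\bigl(c_{\mu_p+q-p}(Q-F_{\alpha_p})\bigr)_{p,q}$.
Here $c_j(Q-F_{\alpha_p})=\sigma_j+\delta_p\tau\sigma_{j-1}$, where $\delta_p=-\deg F_{\alpha_p}$.
Expanding by rows and using Giambelli's formula, this class is
\[
 \sigma_\mu\ +\ \tau\sum_p\delta_p\,\sigma_{\mu-e_p},
\]
the sum over the rows $p$ from which a box can be removed.
Therefore
\[
 \sigma_1\cdot[\mathfrak X_1]\dotsb[\mathfrak X_r]\ \le\
 D\sum_{i=1}^r\sum_p\int\sigma_1\,\sigma_{\mu^i-e_p}\prod_{l\ne i}\sigma_{\mu^l}.
\]
For each $i$ the sum over $p$ is at most $d^+$, because $\bigoplus_pV_{\mu^i-e_p}\otimes V$ is a summand of $V_{\mu^i}\otimes\End V$.

The tangent bundle of $\Gr(k,n)\times\PP^1$ is globally generated.
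So all contributions to the intersection product are effective, and each component of the expected dimension occurs with positive multiplicity~\cite[\S12.2]{FuI}.
As $\sigma_1$ is nef, the lemma follows.
\end{proof}

\section{The Gluing Homotopy}\label{S:homotopy}

Our homotopy has one stage for each condition.
A stage glues a solution of a shorter Schubert problem to a solution of a problem with three conditions.
It comes from the degeneration of the diagonal of $\Gr(k,n)\times\Gr(k,n)$ to the union of the varieties $X^\kappa\times X_\kappa$.
This degeneration is well known~\cite{Br}, and Speyer applied it to Schubert problems with osculating flags~\cite{Sp}.
One stage plays the part of a whole checkerboard game in~\cite{LMSVV}.

\subsection{Coordinates for one stage}\label{SS:stage}
Fix a Schubert problem $(\lambda^1,\dotsc,\lambda^s)$ with $d\ge1$, and the random instance $M^*$.
Choose independent auxiliary matrices $K_0,\dotsc,K_s$, with the real and imaginary parts of the entries of $K_j-I$ uniform in $[-2^{-n-1},2^{-n-1}]$.
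Then $\|K_j-I\|\le1/2$.
For $|\kappa|=|\lambda^1|+\dotsb+|\lambda^j|$, put
\[
 S_j(\kappa)\ =\ X_\kappa(K_j)\cap\bigcap_{i>j}X_{\lambda^i}(M^*_i).
\]
Let $d_j(\kappa)$ and $d_j^+(\kappa)$ be the numbers $d$ and $d^+$ of this Schubert problem.
We want the points of $S_0(\emptyset)$.
When $j=s$, the partition $\kappa$ is the full rectangle and $S_s(\kappa)$ is the single plane $K_s^{-1}E_k$.
In terms of Littlewood-Richardson coefficients,
\begin{equation}\label{E:count}
 d_{j-1}(\mu)\ =\ \sum_\kappa c^\kappa_{\mu,\lambda^j}\,d_j(\kappa).
\end{equation}
A \emph{chain} is a sequence of partitions $\emptyset=\kappa^0,\kappa^1,\dotsc,\kappa^s$ with $c^{\kappa^j}_{\kappa^{j-1},\lambda^j}>0$ for all $j$.
A \emph{stage} is a triple $(j,\mu,\kappa)$ such that $\mu=\kappa^{j-1}$ and $\kappa=\kappa^j$ in some chain.

Fix a stage, and let $\alpha$ be the pivots of $\kappa$.
Take variables $u_{pq}$ for $p\notin\alpha$ and $1\le q\le k$, and define matrices $Z,Z'\in\calU_\kappa$ by
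\[
 (Z_{pq},\,Z'_{pq})\ =\
 \begin{cases}
  (u_{pq},\ t^{\,p-\alpha_q}u_{pq})&\text{if }p>\alpha_q,\\
  (t^{\,\alpha_q-p}u_{pq},\ u_{pq})&\text{if }p<\alpha_q.
 \end{cases}
\]
Put $N_0=K_{j-1}K_j^{-1}$, and $N_i=M_i^*K_j^{-1}$ for $i\ge j$.
The homotopy $\Phi(x,t)=0$ of this stage is the square system
\begin{equation}\label{E:homotopy}
 N_iZ=Y_iA_i\quad(i=0,j),\qquad\qquad N_iZ'=Y_iA_i\quad(i>j).
\end{equation}
Its unknowns $x$ are the $u_{pq}$, the $k\times k$ matrices $A_i$, the matrix $Y_0\in\calX_\mu$, and $Y_i\in\calX_{\lambda^i}$ for $i\ge j$.

For $t\ne0$, let $T=\operatorname{diag}(t,t^2,\dotsc,t^n)$, and let $T_\alpha$ be its principal submatrix on the pivots.
Then $Z'=TZT_\alpha^{-1}$.
After its variables and equations are multiplied by powers $t^l$ with $|l|\le n$, the system~\eqref{E:homotopy} becomes~\eqref{E:static} for $\calZ=\calU_\kappa$ and the matrices
\[
 N(t)\ =\ (N_0,\ N_j,\ N_{j+1}T,\dotsc,N_sT).
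\]
In particular, at $t=1$ the span of $K_j^{-1}Z$ lies in $S_{j-1}(\mu)$.

At $t=0$, the matrices $Z$ and $Z'$ range independently over $\calX^\kappa$ and $\calX_\kappa$, and~\eqref{E:homotopy} splits into two systems of the form~\eqref{E:static}.
The first describes
\[
 R_j(\mu,\kappa)\ =\ X^\kappa\cap X_\mu(N_0)\cap X_{\lambda^j}(N_j),
\]
whose intersection number is $c^\kappa_{\mu,\lambda^j}$.
The second describes $K_jS_j(\kappa)$.

\begin{lemma}\label{L:paths}
There is a bound $B=\poly(n,b,\log(1/\delta))$ such that the following hold for all stages simultaneously, with probability at least $1-\delta/2$.
\begin{enumerate}
\item Both systems at $t=0$, and the system at $t=1$, satisfy the hypotheses of Lemma~\ref{L:condition} with $\eta=2^{-B}$ and $R=\poly(n)$.
\item Each point of $R_j(\mu,\kappa)\times S_j(\kappa)$ starts a path $x(t)$, $0\le t\le1$, of $B$-regular zeros of~\eqref{E:homotopy}.
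\item For fixed $j$ and $\mu$, the endpoints of these paths give a bijection
\[
 \bigsqcup_\kappa R_j(\mu,\kappa)\times S_j(\kappa)\ \longrightarrow\ S_{j-1}(\mu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\poly$ means $\poly(n,b,\log(1/\delta))$.
There are at most $s4^n$ stages, so it is enough to treat one stage with probability of failure at most $\delta/(2s4^n)$.
Condition on $K_j$.
The tuple $(N_i)$ then has norm $\poly(n)$ and density at most $2^{\poly}$.
By Lemma~\ref{L:tube}, apart from half of the permitted probability of failure, both systems at $t=0$ are at distance at least $2^{-\poly}$ from their hypersurfaces $\Sigma$.
By Lemma~\ref{L:condition}, all zeros at $t=0$ are then $B_0$-regular for some $B_0=\poly$.
The contraction proof of the implicit function theorem continues them as $(B_0{+}1)$-regular zeros for $|t|\le t_0$, where $t_0=2^{-\poly}$.

For each fixed $t\in[t_0,1]$, the tuple $N(t)$ has density at most $2^{\poly}$.
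It is also a $\poly(n)$-Lipschitz function of $t$.
Suppose that $\dist(N(t),\Sigma)\le\eta$ for some $t\in[t_0,1]$.
Then this distance is at most $\poly(n)\eta$ at one of the $O(1/\eta)$ points of a grid of mesh $\eta$.
By Lemma~\ref{L:tube} this has probability at most $2^{\poly}\eta$, which is small enough for a suitable $\eta=2^{-\poly}$.
Outside this event, Lemma~\ref{L:condition} and the rescaling by powers of $t$ show that all zeros with $t\in[t_0,1]$ are $B$-regular, for some $B=\poly$.
So the paths continue to $t=1$, which proves (1) and (2).

By~\eqref{E:count}, the two sets in (3) have the same size.
Suppose that two paths have the same endpoint.
Their curves $H(t)=\operatorname{span}Z$ agree near $t=1$, where the intersection is transverse, and hence on $(0,1]$ by analyticity.
The limit $H(0)$ lies in the cell $\calX^\kappa$, so it determines $\kappa$.
Given $\kappa$, the plane $H(t)$ determines $x(t)$ for $t\ne0$.
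The two paths are therefore equal.
\end{proof}

We call the event of Lemma~\ref{L:paths} the \emph{good event}.
We enlarge $B$, within a polynomial bound, so that $2^{B/2}$ exceeds $2^{b+n}$, the number of variables, the norm of the coefficients, and every absolute constant that occurs below.

\subsection{Start solutions}
The points of $R_j(\mu,\kappa)$ can be found symbolically, because a problem with three conditions is linear in all but $O(k^2)$ variables.
We use~\cite[Theorem~13.22]{BPR}.
\emph{Given $m$ integer polynomials of degree at most $D$ and bit size at most $\beta$ in $\ell$ real variables, one can compute in time $\poly(\beta)(mD)^{O(\ell)}$ a set of real algebraic points that meets every connected component of every set on which their signs are prescribed, together with the signs at these points.}
Each point is given by rational functions of a root of a univariate polynomial, all of degree $D^{O(\ell)}$ and bit size $\beta D^{O(\ell)}$.

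\begin{lemma}\label{L:start}
On the good event, the zeros that describe $R_j(\mu,\kappa)$ can be listed to within $2^{-P}$ in time $\poly(n^{k^2},B,P,L)$.
\end{lemma}

\begin{proof}
By the last assertion of Lemma~\ref{L:condition}, we may first round the matrices to $\poly(B,P)$ bits.
Rename the three matrices, including $w_0$, as $N_1,N_2,N_3$, and let $\alpha^1,\alpha^2,\alpha^3$ be the pivots of their conditions.
For $g=(g_1,g_2,g_3)\in GL_k(\C)^3$, consider the linear space
\[
 \Lambda(g)\ =\ \{X\in\C^{n\times k}\mid (N_iXg_i)_{pq}=0\ \text{ for } p>\alpha^i_q \text{ and } i=1,2,3\}.
\]
Any matrix of rank $k$ in $\Lambda(g)$ spans a solution, and every solution arises in this way for some $g$.
These matrices form a connected subset of $\Lambda(g)$, and there are finitely many solutions.
So when such matrices exist, they all span the same solution $H(g)$.

Write $\Lambda(g)=\ker F$, where the matrix $F$ is linear in $g$, and expand
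\[
 \det(zI+F^*F)=\sum c_iz^i,\qquad \adj(zI+F^*F)=\sum P_iz^i.
\]
We have $\dim\Lambda(g)=e$ exactly when $c_0=\dotsb=c_{e-1}=0\ne c_e$.
In that case $P_{e-1}$ is $c_e$ times the orthogonal projection onto $\Lambda(g)$.
Let $\Xi$ be an $n\times k$ matrix of indeterminates, and let $q_e$ be the sum of the squared moduli of the coefficients of $p_\kappa(P_{e-1}\Xi)$, a form of degree $k$ in $\Xi$.
As $p_\kappa$ vanishes at no solution, $H(g)$ is defined exactly on the union of the sets
\[
 G_e\ =\ \{g\mid c_0=\dotsb=c_{e-1}=0,\ \ c_e\,q_e\,|{\det g_1g_2g_3}|^2\ne0\},\qquad 1\le e\le nk.
\]
On $G_e$, the vector of maximal minors of $P_{e-1}\Xi$ is a form in $\Xi$ times the Pl\"ucker vector of $H(g)$.
The coordinates of $H(g)$ in $\calX^\kappa$ are thus ratios of corresponding coefficients of these minors.
So $H(g)$ is continuous on $G_e$, and hence constant on each connected component.

The sets $G_e$ are given by $O(nk)$ polynomials of degree $O(nk^2)$ in $6k^2$ real variables, which can be expanded within the stated time.
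The theorem quoted above supplies a point in every component.
We evaluate $H(g)$ at these points and compute the matrices $Y_i$ and $A_i$ from it.
Repetitions can be discarded, since distinct zeros are at least $2^{-\poly(B)}$ apart by~\eqref{E:residual}.
\end{proof}

\subsection{Following a path}
We use a Taylor predictor of high order, so that the length of a step depends on the radius of convergence and not on the condition number.
Step control by the distance to the nearest singularity is used in practice in~\cite{TVV}.

Let $x(t)$ be a path from Lemma~\ref{L:paths}.
Define $r(t)$ to be the supremum of the radii, at most $1$, of discs about $t$ to which $x$ extends holomorphically with norm at most $2^{4B}$.
This function is $1$-Lipschitz.
The implicit function theorem gives $r(t)\ge2^{-CB}$ for an absolute constant $C$.
Below, $P=C'B$ for a sufficiently large absolute constant $C'$.

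\begin{algorithm}[Path Tracking]\label{A:track}
\ \\
\textbf{Input:} A point within $2^{-8B}$ of $x(0)$.\\
\textbf{Output:} A point within $2^{-8B}$ of $x(1)$.\\
Set $t=0$, and repeat the following until $t=1$.
\begin{enumerate}
\item Refine the current point by Newton's method, and compute the Taylor polynomial $y$ of degree $P$ of $x$ at $t$, with an error of at most $2^{-P}$ in each coefficient.
\item Find the largest $h$ of the form $\min(2^{-i},1-t)$, with $i\ge0$, for which the norms of the coefficients of the polynomial $\zeta\mapsto\Phi(y(t+h\zeta),t+h\zeta)$ have sum at most $2^{-11B}$. This sum is computed with an error of at most $2^{-12B}$.
\item Replace the current point by $y(t+h)$, and $t$ by $t+h$.
\end{enumerate}
The algorithm makes at most $1+5\int_0^1dt/r(t)$ steps, each of cost $\poly(B,L)$.
\end{algorithm}

\begin{proof}[Proof of correctness]
On an accepted interval $[t,t+h]$, the residual of $y$ is at most $\varepsilon=2^{-10B}$.
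By~\eqref{E:residual}, at each point of the interval $\|y-x\|$ is either at most $2^{B+1}\varepsilon$ or greater than $2^{-B-1}$.
The first alternative holds at $t$, so by continuity it holds throughout.
The new point is therefore within $2^{-8B}$ of $x(t+h)$.

Suppose that $h\le r(t)/2$.
Cauchy's estimates give $\|y-x\|\le2^{O(B)-P}$ on the complex disc of radius $h$ about $t$.
The residual satisfies a bound of the same form on that disc, and hence so do its coefficients in $\zeta$.
So $h$ is accepted.
Every step but the last thus has length at least $r(t)/4$.
As $r$ is $1$-Lipschitz, such a step contributes at least $1/5$ to $\int dt/r(t)$.

The numbers $t$ have $O(B)$ bits.
Each Taylor coefficient is obtained by applying $J^{-1}$ to a quadratic expression in the earlier ones.
All $P$ of them have norm $2^{O(BP)}$, so rounding errors grow by a factor of at most $2^{O(BP^2)}$.
Hence $\poly(B)$ bits of working precision suffice.
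\end{proof}

\subsection{The number of steps}
We charge each step to a nearby special point of the curve of solutions.
Kim, Martens, and Sutherland~\cite{KMS} analyze root finding in one variable by a similar accounting with critical values.
We also use Schottky's theorem, in the form given by Ahlfors~\cite{Ah}.
\emph{If $f$ is holomorphic on a disc with center $t$ and omits the values $0$ and $1$, then $|f|\le e^{21}\max(1,|f(t)|)^3$ on the concentric disc of half the radius.}

\begin{theorem}\label{T:steps}
On the good event, the total number of steps that Algorithm~\ref{A:track} makes on all the paths of a stage $(j,\mu,\kappa)$ is at most $B\cdot\poly(n)\cdot d^+_{j-1}(\mu)$.
\end{theorem}

\begin{proof}
Write $d$ and $d^+$ for $d_{j-1}(\mu)$ and $d^+_{j-1}(\mu)$.
Let $\Gamma$ be the smooth projective model of the union of those irreducible components of $\{\Phi=0\}$ that contain a path.
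These components are curves on which $t$ is not constant.
As $N(1)\notin\Sigma$, we have $N(t)\notin\Sigma$ for all but finitely many $t$.
It follows that $t$ has degree at most $d$ on $\Gamma$.
It also follows that $(\operatorname{span}Z,t)$ maps $\Gamma$ birationally onto a curve $C$ as in Lemma~\ref{L:degree}, for the families of flags given by $N(t)$.
Each of these families is constant or is an orbit of $T^{-1}$, so its subbundles have degree at least $-n^2$.
Thus $\sigma_1\cdot[C]\le\poly(n)\,d^+$.

By~\eqref{E:homotopy}, the coordinates $x_i$ are quotients of polynomials of degree $\poly(n)$ in $t$ and the entries of $Z$, with a common denominator that is nonzero on every component.
The entries of $Z$ are ratios of Pl\"ucker coordinates.
Consequently,
\begin{equation}\label{E:poles}
 \parbox{0.82\textwidth}{a function on $\Gamma$ that is a quotient of polynomials of degree $\poly(n)$ in $(x,t)$ has at most $\poly(n)\,d^+$ poles, counted with multiplicity.}
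\end{equation}

Consider the functions $x_i$, $x_i-1$, and $\det J$.
Call a point $p\in\Gamma$ with $t(p)\ne\infty$ \emph{special} if it is a zero or a pole of one of these functions $f$, and $f$ is not constant on the component of $p$.
Let $e_p$ be the ramification index of $t$ at $p$.
Every ramification point over a finite value of $t$ is special, since $t$ is a local coordinate wherever $x$ is finite and $\det J\ne0$.
At a zero or pole $p$ of $f$, the function $f^{-1}\,df/dt$ has a pole of order exactly $e_p$.
Since $dx/dt=-J^{-1}\partial\Phi/\partial t$, statement~\eqref{E:poles} applies to this function, on the components where $f$ is not constant.
Summing over the $\poly(n)$ choices of $f$ gives
\begin{equation}\label{E:special}
 \sum_{p\ \mathrm{special}}e_p\ \le\ \poly(n)\,d^+.
\end{equation}

Fix $t\in[0,1]$ and a path.
Let $\rho$ be the radius of the largest open disc about $t$ that lifts to $\Gamma$ through the point $(x(t),t)$ and avoids the special points.
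If that point is itself special, put $\rho=0$.
On the lifted disc each $x_i$ is holomorphic, and it is either constant or omits $0$ and $1$.
Schottky's theorem bounds $\|x\|$ by $2^{4B}$ on the disc of radius $\rho/2$.
So $r(t)\ge\min(1,\rho/2)$.

If $\rho$ is finite, the closure of the lifted disc contains a special point $p$ with $|t(p)-t|=\rho$, for otherwise the lift would extend to a larger disc.
Charge the path to $p$.
The segment from $t$ to $t(p)$ then has a lift that starts on the path, ends at $p$, and meets no ramification point before its end.
Such a lift is determined by its germ at $p$, and there are $e_p$ germs.
So at most $e_p$ paths are charged to $p$.
Since also $r(t)\ge2^{-CB}$, we obtain
\[
 \sum_{\mathrm{paths}}\frac1{r(t)}\ \le\ d+\sum_{p\ \mathrm{special}}e_p\,
 \min\Bigl(2^{CB},\ \frac2{|t-t(p)|}\Bigr).
\]
The integral of each minimum over $[0,1]$ is $O(B)$.
The theorem now follows from~\eqref{E:special} and the bound on the steps of Algorithm~\ref{A:track}.
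\end{proof}

\subsection{The Gluing Homotopy Algorithm}
A \emph{label} is a chain $\kappa^0,\dotsc,\kappa^s$ together with a point $z_j\in R_j(\kappa^{j-1},\kappa^j)$ for each $j$.
On the good event, repeated use of Lemma~\ref{L:paths}(3) gives a bijection from the labels to the solutions of $M^*$.
The algorithm draws a label and evaluates this bijection.

\begin{algorithm}[Gluing Homotopy]\label{A:main}
\ \\
\textbf{Input:} A Schubert problem with $d\ge1$, the instance $M^*$, and $b$ and $\delta$.\\
\textbf{Output:} An approximation to a uniformly random solution of $M^*$.
\begin{enumerate}
\item Choose $K_0,\dotsc,K_s$, and compute the numbers $d_j(\kappa)$ by~\eqref{E:count}.
\item Set $\kappa^0=\emptyset$. For $j=1,\dotsc,s$, with $\mu=\kappa^{j-1}$, choose $\kappa^j=\kappa$ with probability $c^\kappa_{\mu,\lambda^j}d_j(\kappa)/d_{j-1}(\mu)$. List $R_j(\mu,\kappa)$ by Lemma~\ref{L:start}, and choose $z_j$ uniformly from it.
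\item Set $H_s=K_s^{-1}E_k$. For $j=s,\dotsc,1$, use Algorithm~\ref{A:track} to follow the path of the stage $(j,\kappa^{j-1},\kappa^j)$ from $(z_j,H_j)$ to its endpoint $H_{j-1}\in S_{j-1}(\kappa^{j-1})$. Refine the endpoint by Newton's method.
\item Return $H_0$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness, and of Theorems~\ref{T:main}--\ref{T:simple}]
Assume the good event.
Step 2 chooses each label with probability $1/d$, as the probabilities telescope.
So $H_0$ is a uniformly random solution.
In Step 3, the matrices $Z'$ and $Y_i$ for $i>j$ at the start of stage $j$ are the matrices $Y_0$ and $Y_i$ at the end of stage $j+1$, and $A_i$ is a submatrix of $N_iZ'$.
The start point is therefore available to the accuracy that Algorithm~\ref{A:track} requires.

There are at most $n^k$ partitions.
A Littlewood-Richardson tableau is determined by the number of copies of each letter in each row, that is, by $k^2$ integers less than $n$.
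So Steps 1 and 2 take expected time $\poly(n^{k^2},B,L)$.

Given $\kappa^{j-1}=\mu$, the path followed at stage $j$ is uniform among the $d_{j-1}(\mu)$ paths of all the stages $(j,\mu,\kappa)$.
By Theorem~\ref{T:steps}, its expected number of steps is at most
\begin{equation}\label{E:cost}
 \#\{\kappa\mid(j,\mu,\kappa)\text{ is a stage}\}\cdot B\cdot\poly(n)\cdot\frac{d^+_{j-1}(\mu)}{d_{j-1}(\mu)}.
\end{equation}
The first factor is at most $n^k$, and by Theorem~\ref{T:ratio} the last is at most $(s+2)^{k^2}\le n^{2k^2}$.
Thus, on the good event, the expected time is at most some $T_0=\poly(n^{k^2},B,L)$.

Stop the algorithm after time $2T_0/\delta$.
By Markov's inequality and Lemma~\ref{L:paths}, it succeeds with probability at least $1-\delta$.
Let $H^*$ be the solution attached to the label on the good event, and an independently chosen uniform solution otherwise.
This proves Theorem~\ref{T:sample}(1).
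For part (2), run Step 3 on all $d$ labels.
On the good event this takes time at most $d\cdot\poly(n^{k^2},B,L)$, and we stop if that time is exceeded.

For Theorem~\ref{T:main}, apply the stopped algorithm with $\delta=1/2$, with $b+2$ in place of $b$, and with $a=b+2$.
At the end of the last path we have $M_i^*X=Y_iA_i$ for $i=1,\dotsc,s$, where the matrix $X=K_1^{-1}Z$ has least singular value at least $2/3$.
Take Gaussian rational approximations $M_i',X',Y_i',A_i'$ to these matrices, with $Y_i'\in\calX_{\lambda^i}$, and put
\[
 \widetilde M_i\ =\ M_i'+(Y_i'A_i'-M_i'X')\,(X'^*X')^{-1}X'^*.
\]
Then $\widetilde M_iX'=Y_i'A_i'$ exactly.
By Lemma~\ref{L:paths}(1), each $M_i^*$ is at distance at least $2^{-B-1}$ from the singular matrices.
So with $\poly(B)$ bits of accuracy, $\widetilde M_i$ is invertible and its entries are within $2^{-b}$ of those of $M_i$, and $X'$ spans a solution of $\widetilde M$.
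These properties can be checked exactly.
If the check fails or the time runs out, start again with fresh random choices.
The expected number of attempts is at most two.

For Theorem~\ref{T:simple}, order the conditions so that $\lambda^2,\dotsc,\lambda^{s-1}$ are single boxes.
The first factor in~\eqref{E:cost} is then at most $k$, and the last is $\poly(n)$ by Lemma~\ref{L:simple}.
For $1\le j<s$ we have $d_j(\kappa)=f^{(\lambda^s)^\vee/\kappa}$, which we compute when it is needed by Aitken's determinant~\cite[Corollary~7.16.3]{St}.
It remains to replace Lemma~\ref{L:start}.
For $j=1$ and $j=s$, one of the three conditions defining $R_j(\mu,\kappa)$ is vacuous, and the other two meet in a single plane.
For $1<j<s$, the variety $X^\kappa\cap X_\mu(N_0)$ is a line and the third condition is a hyperplane.
In a basis adapted to the two flags, which are in general position, this plane is a coordinate plane and this line joins two coordinate planes.
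So linear algebra on the rounded matrices finds the unique point of $R_j(\mu,\kappa)$ in time $\poly(B,L)$.
\end{proof}

\section{The Dependence on $k$}\label{S:limits}

The exponent $k^2$ in Theorem~\ref{T:ratio} may not be optimal, but it cannot be replaced by a number less than $k-1$.

\begin{example}
Let $k,m\ge2$ and $n=k+m(k-1)$, and put $\varrho=(k{-}1,\dotsc,1,0)$.
The Schubert problem consisting of $m$ copies of $\varrho$ and one copy of $(m\varrho)^\vee$ has $d=1$.
Its number $d^+$ is at least the multiplicity of $V_{m\varrho-\theta}$ in $V_\varrho^{\otimes m}$, where $\theta=e_1-e_k$ is the highest root.
The character of $V_\varrho$ is $e^\varrho\prod_{\beta>0}(1+e^{-\beta})$.
By Weyl's formula, the multiplicity is therefore the coefficient of $e^{-\theta}$ in
\[
 \prod_{\beta>0}(1+e^{-\beta})^m(1-e^{-\beta}).
\]
There are $\binom{k-2}{i-1}$ ways to write $\theta$ as a sum of $i$ positive roots, and each contributes $(m-1)^i$.
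Hence $d^+\ge(m-1)m^{k-2}$, while the problem has $m+1$ conditions.\hfill$\diamond$
\end{example}

The bound~\eqref{E:cost} is thus exponential in $k$ for some Schubert problems.
Drawing a label is a second obstacle when $k$ grows.
Computing Littlewood-Richardson coefficients is $\#\mathrm P$-hard even for unary input (see~\cite[\S1.1]{HY}), and we know of no polynomial-time approximation scheme for them.
We leave open whether one solution of every Schubert problem can be found in time polynomial in both $k$ and $n$.

\end{document}
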